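\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\OO}{\mathrm{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Isospectral Convex Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two domains are isospectral if their Laplacians have the same eigenvalues. We show that one cannot hear the shape of a convex polytope. In every dimension $n\geq4$ we construct two convex Euclidean polytopes that share both their Dirichlet and their Neumann spectrum, but have different diameters and different combinatorial types. We also obtain $2^{\lfloor n/4\rfloor}$ pairwise non-congruent isospectral convex polytopes in dimension $n$. The construction uses two reflection subgroups of a finite subgroup of $\OO(4)$ that are almost conjugate but not conjugate, and we prove that no such pair exists in lower dimension.
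\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of Results}\label{sec:intro}

Isospectral domains are domains on which the Laplacian has the same eigenvalues with the same multiplicities. Kac \cite{Kac} asked whether two such plane domains must be congruent. Gordon, Webb, and Wolpert \cite{GWW} showed that they need not be, using the method of Sunada \cite{Sunada} as extended by B\'erard \cite{Berard}, and further pairs were given in \cite{BCDS}. All of these domains are non-convex polygons. For convex polygons the known results point the other way: triangles are determined by their Dirichlet spectra among triangles \cite{Durso,GM}, and the same holds for parallelograms \cite{LR} and for non-obtuse trapezoids \cite{HLR}.

Convexity alone does not force uniqueness. There are isospectral convex polygons in the hyperbolic plane \cite{GWhyp}. In $\R^n$ with $n\geq4$, Gordon and Webb \cite{GW} obtained isospectral convex domains from the examples of Urakawa \cite{Urakawa}, which rest on work of B\'erard and Besson \cite{BB}. These domains are Weyl chambers cut off by a sphere. Their isospectrality comes from separating the radial variable, so the curved part of the boundary is essential to the argument. The Euclidean examples just described are thus either polyhedral or convex, but not both. This leaves the following form of Kac's question.
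\begin{center}
\emph{Are two isospectral convex polytopes in $\R^n$ necessarily congruent?}
\end{center}
To our knowledge, no counterexample was known in any dimension. In this paper we show that the answer is negative for every $n\geq4$.

The mechanism is easiest to see in the plane. Write $Z(\Omega)$ for the Dirichlet heat trace $\sum_\lambda e^{-\lambda t}$ of $\Omega$. Let $K\subset\R^2$ be a convex body with the symmetries of the square $[-1,1]^2$. Let $H_0$ and $H_1$ be the halves of $K$ cut off by a coordinate axis and by a diagonal, and let $Q_0$ and $Q_1$ be the quarters cut off by both axes and by both diagonals. Splitting eigenfunctions into even and odd parts gives
\begin{equation}\label{eq:fourterm}
Z(H_0)-Z(H_1)=Z(Q_0)-Z(Q_1).
\end{equation}
If $K$ is the square, this is Chapman's example \cite{Chapman} of two isospectral drums with two pieces each. Related identities are used in \cite{BPB,LPP} for problems with mixed boundary conditions. If $H_0$ and $H_1$ are congruent, then by \eqref{eq:fourterm} the convex sets $Q_0$ and $Q_1$ are isospectral. In the plane this is of no use, since a symmetry of $K$ that turns an axis into a diagonal also makes $Q_0$ and $Q_1$ congruent. In four dimensions, however, a symmetry can identify the halves by exchanging the given plane with a second one. The quarters then need not be congruent.

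To state the result, we write the points of $\R^n$ as\footnote{Vectors are denoted by bold letters. A \emph{convex body} is a compact convex set with non-empty interior, and its spectra are those of its interior.} $\bm x=(z,w,\bm y)\in\C\times\C\times\R^{n-4}$, and we put $\zeta:=e^{\pi i/4}$. For $a\in\Z/4\Z$ we define orthogonal maps, which leave $\bm y$ unchanged, by
\begin{equation}\label{eq:generators}
s_a(z,w):=(i^a\bar z,w),\qquad t_a(z,w):=(z,i^a\bar w),\qquad \gamma(z,w):=(w,\zeta z).
\end{equation}
Let $G$ be the group that they generate. We consider the two cones
\begin{equation}\label{eq:cones}
C:=\{\im z\geq0,\ \re w\geq0,\ \im w\geq0\},\qquad
C':=\{\im z\geq0,\ \re w\geq|\im w|\},
\end{equation}
and the following set of $64$ points in $\C^2$:
\begin{equation}\label{eq:V}
V:=\left\{(2\zeta^j,\zeta^k): j+k\text{ even}\right\}\cup\left\{(\zeta^j,2\zeta^k): j+k\text{ odd}\right\}.
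\end{equation}

\begin{thm}\label{thm:main}
Let $n\geq4$.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item For every $G$-invariant convex body $K\subset\R^n$, the convex bodies $K\cap C$ and $K\cap C'$ have the same Dirichlet spectrum and the same Neumann spectrum.
\item For $n=4$, the polytope $K=\conv(V)$ is $G$-invariant and
\begin{equation*}
\diam(K\cap C')<\diam(K\cap C)=\sqrt{18}.
\end{equation*}
In particular, $K\cap C$ and $K\cap C'$ are isospectral convex polytopes that are not congruent.
\item There is a $G$-invariant convex $n$-polytope $K$ such that $K\cap C$ and $K\cap C'$ have different diameters and non-isomorphic face lattices.
\end{enumerate}
\end{thm}

So the two spectra together determine neither the diameter nor the combinatorial type of a convex polytope. Taking products gives large families.

\begin{cor}\label{cor:families}
For every $n\geq4$ there are $2^{\lfloor n/4\rfloor}$ convex $n$-polytopes with pairwise different diameters, all having the same Dirichlet spectrum and the same Neumann spectrum.
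\end{cor}

\begin{rem}
We do not settle the question in dimensions two and three. Proposition \ref{prop:low} shows that the group theoretic configuration behind Theorem \ref{thm:main} does not occur there.
\end{rem}

The remaining sections are arranged as follows. In Section \ref{sec:chambers} we recall how the spectrum of a symmetric body restricts to a chamber, and we give the version of Sunada's criterion that we need. In Section \ref{sec:group} we study $G$ and prove Theorem \ref{thm:main} (1). In Section \ref{sec:polytopes} we compare diameters and face lattices, which yields parts (2) and (3) and Corollary \ref{cor:families}. Finally, in Section \ref{sec:low} we treat reflection groups in dimension at most three.

\section{Properties of Spectra on Chambers}\label{sec:chambers}

The results of this section are standard (see \cite{Berard,Sunada}), and we include the short proofs for completeness. Let $K\subset\R^n$ be a convex body. Its Dirichlet and Neumann Laplacians are the operators on $L^2(K)$ associated with the energy $\int_K|\nabla u|^2$ on $H_0^1(K)$ and on $H^1(K)$, respectively. The interior of $K$ is a bounded Lipschitz domain. Hence both operators have discrete spectrum, and $H^1_0(K)$ consists of the functions in $H^1(K)$ with zero boundary trace. We denote the multiplicities of $\lambda$ by $m^D_K(\lambda)$ and $m^N_K(\lambda)$. A finite group of isometries of $K$ acts on the corresponding eigenspaces, and we write $\chi^D_\lambda$ and $\chi^N_\lambda$ for the characters of these actions.

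\begin{lem}\label{lem:one}
Suppose that $K$ is symmetric about a hyperplane $H$, and let $K_+$ be one of its two halves. Then restriction gives bijections
\begin{equation*}
\{u\in H_0^1(K): u\text{ odd}\}\to H_0^1(K_+)\quad\text{and}\quad \{u\in H^1(K): u\text{ even}\}\to H^1(K_+),
\end{equation*}
and it halves both the energy and the squared $L^2$-norm.
\end{lem}

\begin{proof}
A function whose restrictions to the two halves are in $H^1$ belongs to $H^1(K)$ if and only if its two traces on $H\cap K$ agree. For the even extension of $u\in H^1(K_+)$ this always holds. For the odd extension it holds if and only if the trace of $u$ on $H\cap K$ vanishes. In that case the extension has zero trace on $\partial K$ if and only if $u$ has zero trace on the rest of $\partial K_+$. The last assertion follows from symmetry.
\end{proof}

Now let $W$ be generated by the reflections in $r$ mutually orthogonal linear hyperplanes, which we call its \emph{mirrors}. A \emph{chamber} of $W$ is an intersection of $r$ closed half-spaces, one bounded by each mirror.

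\begin{lem}\label{lem:mult}
If $K$ is $W$-invariant and $C$ is a chamber of $W$, then
\begin{equation*}
m^D_{K\cap C}(\lambda)=\frac1{|W|}\sum_{g\in W}\det(g)\chi^D_\lambda(g)
\quad\text{and}\quad
m^N_{K\cap C}(\lambda)=\frac1{|W|}\sum_{g\in W}\chi^N_\lambda(g).
\end{equation*}
\end{lem}

\begin{proof}
The operator $\Pi:=|W|^{-1}\sum_{g\in W}\det(g)g$ is the orthogonal projection of $L^2(K)$ onto the functions that are odd about every mirror. It preserves $H_0^1(K)$ and commutes with the Dirichlet Laplacian. The multiplicity of $\lambda$ on its image is the trace of $\Pi$ on the $\lambda$-eigenspace, which is the first sum in the statement.

Cutting $K$ along one mirror leaves a convex body that is symmetric about the other mirrors, and restriction commutes with the other reflections. We may therefore apply Lemma \ref{lem:one} $r$ times. It follows that $u\mapsto2^{r/2}u|_{K\cap C}$ maps $\Pi H_0^1(K)$ bijectively onto $H_0^1(K\cap C)$ and preserves the energy and the $L^2$-norm. This proves the first formula. The second follows in the same way with even functions in $H^1(K)$.
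\end{proof}

Two subgroups $W,W'$ of a finite group $\Gamma$ are \emph{almost conjugate} if there is a bijection $W\to W'$ that sends every element to one of its $\Gamma$-conjugates.

\begin{prop}\label{prop:sunada}
Let $K$ be a convex body invariant under a finite group $\Gamma\subset\OO(n)$. Let $W,W'\subset\Gamma$ each be generated by reflections in mutually orthogonal hyperplanes, and let $C,C'$ be chambers of $W,W'$. If $W$ and $W'$ are almost conjugate in $\Gamma$, then $K\cap C$ and $K\cap C'$ have the same Dirichlet spectrum and the same Neumann spectrum.
\end{prop}

\begin{proof}
The functions $\det\cdot\chi^D_\lambda$ and $\chi^N_\lambda$ are class functions on $\Gamma$. So the sums in Lemma \ref{lem:mult} are the same for $W$ and $W'$.
\end{proof}

\begin{rem}
Lemma \ref{lem:mult} also proves \eqref{eq:fourterm}. If $\sigma_0$ and $\sigma_1$ are the reflections in an axis and in a diagonal, then $e^{-\lambda t}$ has the coefficient $\frac12(\chi^D_\lambda(\sigma_1)-\chi^D_\lambda(\sigma_0))$ on both sides.
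\end{rem}

\section{Almost Conjugate Reflection Groups}\label{sec:group}

We return to the group $G$ generated by the maps \eqref{eq:generators}. The map $z\mapsto i^a\bar z$ is the reflection of $\C$ in the line $\R\zeta^a$. Thus $s_a$ and $t_a$ are the reflections in the hyperplanes $\{z\in\R\zeta^a\}$ and $\{w\in\R\zeta^a\}$, and each $s_a$ commutes with each $t_b$.

\begin{lem}\label{lem:G}
\mbox{}
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The group $G$ is finite. It preserves the set $V$ and the unordered pair $\{|z|,|w|\}$.
\item We have $\gamma s_a\gamma^{-1}=t_{a+1}$ and $\gamma t_a\gamma^{-1}=s_a$. In particular, the eight reflections $s_a,t_a$ are all conjugate in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the notation of \eqref{eq:V}, the map $s_a$ replaces $j$ by $2a-j$ and $t_a$ replaces $k$ by $2a-k$. Neither changes the parity of $j+k$. Moreover,
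\begin{equation*}
\gamma(2\zeta^j,\zeta^k)=(\zeta^k,2\zeta^{j+1})\quad\text{and}\quad\gamma(\zeta^j,2\zeta^k)=(2\zeta^k,\zeta^{j+1}),
\end{equation*}
so $\gamma$ exchanges the two parts of $V$. Since $V$ is finite and spans $\C^2$ over $\R$, the group $G$ is finite. The statement on $\{|z|,|w|\}$ is clear for the generators.

(2) Using $\gamma^{-1}(z,w)=(\zeta^{-1}w,z)$ and $\zeta^2=i$, we compute
\begin{equation*}
\gamma s_a\gamma^{-1}(z,w)=\gamma(i^a\zeta\bar w,z)=(z,i^{a+1}\bar w),\qquad
\gamma t_a\gamma^{-1}(z,w)=\gamma(\zeta^{-1}w,i^a\bar z)=(i^a\bar z,w).\qedhere
\end{equation*}
\end{proof}

We now set
\begin{equation*}
W:=\langle s_0,t_0,t_2\rangle\quad\text{and}\quad W':=\langle s_0,t_1,t_3\rangle.
\end{equation*}
Each group is generated by reflections in three mutually orthogonal hyperplanes. The cones $C$ and $C'$ of \eqref{eq:cones} are chambers of $W$ and $W'$, respectively.

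\begin{lem}\label{lem:almost}
The groups $W$ and $W'$ are almost conjugate in $G$.
\end{lem}

\begin{proof}
Both $t_0t_2$ and $t_1t_3$ equal the map $\iota(z,w):=(z,-w)$. Hence
\begin{equation*}
W=\{1,\ s_0,\ \iota,\ s_0\iota,\ t_0,\ t_2,\ s_0t_0,\ s_0t_2\},\qquad
W'=\{1,\ s_0,\ \iota,\ s_0\iota,\ t_1,\ t_3,\ s_0t_1,\ s_0t_3\}.
\end{equation*}
We match the elements in the order listed. The first four agree, and the next two are conjugate by Lemma \ref{lem:G} (2). That lemma also gives
\begin{equation*}
\gamma(s_0t_0)\gamma^{-1}=t_1s_0=s_0t_1.
\end{equation*}
Finally, $t_bt_at_b=t_{2b-a}$ implies $t_1(s_0t_0)t_1=s_0t_2$ and $t_0(s_0t_1)t_0=s_0t_3$. So all four elements $s_0t_a$ are conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Combine Proposition \ref{prop:sunada} with Lemmas \ref{lem:G} (1) and \ref{lem:almost}.
\end{proof}

\section{Diameters and Face Lattices}\label{sec:polytopes}

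It remains to choose $K$ so that the two pieces can be told apart. We first work in $\R^4=\C^2$. Let
\begin{equation*}
U:=\left\{(z,w):\ \im z=0,\ |z|^2+|w|^2=5,\ |z|<\tfrac95,\ |w|<\tfrac95\right\},
\end{equation*}
which is a non-empty open subset of a two-sphere. For a finite, possibly empty, set $Y\subset U$ we define
\begin{equation*}
K_Y:=\conv(V\cup GY),\qquad P_Y:=K_Y\cap C,\qquad P'_Y:=K_Y\cap C'.
\end{equation*}
The polytope $K_Y$ is $G$-invariant. It contains $\bm0$ in its interior, since $V=-V$ spans $\R^4$. By Lemma \ref{lem:G} (1), the set $V\cup GY$ lies on the sphere $|\bm x|^2=5$, and its points have $|z|<\frac95$, except for the points $(2\zeta^j,\zeta^k)$ with $j+k$ even. In particular, $V\cup GY$ is the vertex set of $K_Y$, and no other point of $K_Y$ lies on this sphere.

\subsection{The diameters}

\begin{prop}\label{prop:diam}
For every $Y$ we have $4\leq\diam(P'_Y)<\diam(P_Y)=\sqrt{18}$.
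\end{prop}

\begin{proof}
Let $\bm{x_1}=(z_1,w_1)$ and $\bm{x_2}=(z_2,w_2)$ lie both in $P_Y$ or both in $P'_Y$. Then $w_1$ and $w_2$ lie in a common quadrant, so $\re(w_1\bar w_2)\geq0$. Since $|\bm x|^2\leq5$ and $|z|\leq2$ on $K_Y$, we obtain
\begin{equation}\label{eq:dist}
|\bm{x_1}-\bm{x_2}|^2=|\bm{x_1}|^2+|\bm{x_2}|^2-2\re(z_1\bar z_2)-2\re(w_1\bar w_2)\leq5+5+8=18.
\end{equation}
The points $(2,1)$ and $(-2,i)$ of $V\cap C$ give equality, so $\diam(P_Y)=\sqrt{18}$.

Suppose that equality holds in \eqref{eq:dist} for two points of $P'_Y$. Then both are vertices of $K_Y$, we have $z_2=-z_1$ with $|z_1|=2$, and $\re(w_1\bar w_2)=0$. As $\im z_1\geq0$ and $\im z_2\geq0$, it follows that $z_1=\pm2$. By \eqref{eq:V}, both $w_1$ and $w_2$ are then powers of $i$. The only power of $i$ with $\re w\geq|\im w|$ is $1$, so $\re(w_1\bar w_2)=1$, a contradiction. Compactness now gives $\diam(P'_Y)<\sqrt{18}$. The lower bound holds because $P'_Y$ contains $(2,1)$ and $(-2,1)$.
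\end{proof}

The case $Y=\emptyset$ proves Theorem \ref{thm:main} (2).

\subsection{The face lattices}

Let $P$ denote either $P_Y$ or $P'_Y$. Since $\bm0$ is interior to $K_Y$, the three mirrors cut out three facets $M_1,M_2,M_3$ of $P$, where we take $M_1\subset\{\im z=0\}$. We call them the \emph{mirror facets}. Every other facet of $P$ is the intersection of a facet of $K_Y$ with the chamber. The face $M_1\cap M_2\cap M_3$ is the edge with endpoints $\pm\bm p$, where $\bm p:=(2,0)$. The two polytopes differ at the ends of this edge.

\begin{lem}\label{lem:local}
Each of the vertices $\pm\bm p$ lies on exactly one facet $F$ of $P$ that is not a mirror facet. If $P=P_Y$, then $F\cap M_1$ is a triangle. If $P=P'_Y$, then $F\cap M_1$, $F\cap M_2$, and $F\cap M_3$ are all quadrilaterals.
\end{lem}

\begin{proof}
The reflection $s_2$ preserves $P$ and each mirror facet, and it exchanges $\bm p$ and $-\bm p$. So it is enough to consider $\bm p$.

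Let $S:=\conv\{\pm1,\pm i\}\subset\C$. The face of $K_Y$ on which $\re z$ is maximal is the square $\{2\}\times S$, and $\bm p$ is its center. A two-dimensional face of a $4$-polytope lies in exactly two facets, so $\bm p$ lies in exactly two facets of $K_Y$. To find them, we maximize $\re(e^{-\pi i/8}z)$. Since $2\cos(\frac\pi8)>\frac95$, the maximizing vertices are the points $(2\zeta^j,\zeta^k)$ with $j\in\{0,1\}$ and $j+k$ even. They span the facet
\begin{equation*}
A:=\left\{\big(2(1-\tau)+2\tau\zeta,\ w\big):\ 0\leq\tau\leq1,\ w\in(1-\tau)S+\tau\zeta S\right\},
\end{equation*}
which is a square antiprism. The second facet is $s_0A$, and it meets $\{\im z\geq0\}$ only in $\{2\}\times S$. Hence $F$ is unique and equals $A\cap P$.

The face $F\cap M_1$ is the part of $\{2\}\times S$ in the chamber. For $C$ it is the triangle with vertices at $w=0,1,i$. For $C'$ it is the square with vertices at $w=0,\frac{1-i}2,1,\frac{1+i}2$.

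Each of the faces $F\cap M_2$ and $F\cap M_3$ is the part of $A$ on which $w$ lies in a ray $\R_{\geq0}\zeta^a$. Let $h_0,h_1>0$ be the maxima of $\re(\zeta^{-a}w)$ on $S$ and on $\zeta S$. Both squares are symmetric about the line $\R\zeta^a$, so the ray meets $(1-\tau)S+\tau\zeta S$ in a segment of length $(1-\tau)h_0+\tau h_1$. The face is therefore a trapezoid.
\end{proof}

To make this a combinatorial statement, we need to recognize the mirror facets in the face lattice. This is the purpose of the set $Y$.

\begin{lem}\label{lem:mark}
There is a finite set $Y\subset U$ and a number $N$ such that, in both $P_Y$ and $P'_Y$, the mirror facets are exactly the facets with more than $N$ vertices.
\end{lem}

\begin{proof}
Put $v:=64+3|G|$ and $N:=4v$. Choose $Y\subset U$ with $|Y|>8N$ and with no four points coplanar. This is possible because $U$ is not covered by finitely many planes.

Let $H$ be the hyperplane of a facet of $K_Y$, so that $\bm0\notin H$. For $g\in G$, the hyperplane $g^{-1}H$ meets $\{\im z=0\}$ in a plane or not at all. Thus $H$ contains at most three points of $gY$, and every facet of $K_Y$ has at most $v$ vertices. By Euler's formula, a $3$-polytope with $f$ vertices has at most $2f-4$ facets, and one with $f$ facets has at most $2f-4$ vertices. A facet of $P_Y$ or $P'_Y$ that is not a mirror facet arises from a facet of $K_Y$ by imposing three more inequalities. It therefore has at most $2v-1$ two-dimensional faces, and so fewer than $N$ vertices.

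Now consider a mirror of $W$. By Lemma \ref{lem:G} (2) it equals $g\{\im z=0\}$ for some $g\in G$, so it contains $gY$. The group $W$ preserves this mirror, and every $W$-orbit meets $C$ and has at most eight elements. Hence the corresponding mirror facet of $P_Y$ contains at least $|Y|/8>N$ points of $GY$. These points are vertices of $K_Y$, and therefore of $P_Y$. The same argument applies to $W'$ and $P'_Y$.
\end{proof}

\begin{prop}\label{prop:comb}
For $Y$ as in Lemma \ref{lem:mark}, the face lattices of $P_Y$ and $P'_Y$ are not isomorphic.
\end{prop}

\begin{proof}
By Lemma \ref{lem:mark}, an isomorphism would send the three mirror facets of $P_Y$ to those of $P'_Y$, in some order. It would then send $\bm p$ to $\bm p$ or $-\bm p$, and the facet $F$ of Lemma \ref{lem:local} to the corresponding facet of $P'_Y$. So it would send the triangle $F\cap M_1$ to a quadrilateral, which is impossible.
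\end{proof}

\subsection{Higher dimensions}

We pass from dimension four to dimension $n$ by forming pyramids.

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Take $Y$ as in Lemma \ref{lem:mark}. Let $\bm{e_5},\dots,\bm{e_n}$ be the standard basis of the factor $\R^{n-4}$, and put $K:=\conv(K_Y\cup\{\bm{e_5},\dots,\bm{e_n}\})$. This polytope is $G$-invariant. The inequalities defining $C$ and $C'$ are homogeneous and do not involve $\bm y$, so
\begin{equation*}
K\cap C=\conv(P_Y\cup\{\bm{e_5},\dots,\bm{e_n}\}),\qquad K\cap C'=\conv(P'_Y\cup\{\bm{e_5},\dots,\bm{e_n}\}).
\end{equation*}
Each $\bm{e_j}$ is at distance at most $\sqrt6<4$ from every other vertex. By Proposition \ref{prop:diam}, the two diameters are therefore those of $P_Y$ and $P'_Y$, and they differ.

The two polytopes are $(n-4)$-fold pyramids over $P_Y$ and $P'_Y$. In view of Proposition \ref{prop:comb}, it remains to note that the combinatorial type of a pyramid determines that of its base. Call a vertex an \emph{apex} if the other vertices span a facet. An apex occurs in no affine dependence among the vertices, so any two apices are exchanged by an affine automorphism that fixes the remaining vertices. An isomorphism between the face lattices of two pyramids can thus be adjusted to match the given apices, and it then matches the bases.
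\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
Write $n=4r+s$ with $0\leq s\leq3$. Let $R_0:=P'_\emptyset$, $R_1:=P_\emptyset$, and $d:=\diam(R_0)$. For $\bm\varepsilon\in\{0,1\}^r$ define
\begin{equation*}
R_{\bm\varepsilon}:=[0,1]^s\times\prod_{j=1}^r2^{j/2}R_{\varepsilon_j}.
\end{equation*}
For either boundary condition, the eigenvalues of a product are the sums of eigenvalues of its factors, counted with multiplicity. So by Theorem \ref{thm:main} (1) neither spectrum depends on $\bm\varepsilon$. On the other hand,
\begin{equation*}
\diam(R_{\bm\varepsilon})^2=s+d^2\sum_{j=1}^r2^j+(18-d^2)\sum_{j=1}^r2^j\varepsilon_j,
\end{equation*}
and these $2^r$ numbers are distinct because $d^2<18$.
\end{proof}

\section{Reflection Groups in Dimension at Most Three}\label{sec:low}

If the groups in Proposition \ref{prop:sunada} are conjugate in $\Gamma$, then an element of $\Gamma$ maps one chamber to the other, and the two pieces are congruent. Theorem \ref{thm:main} (2) therefore shows that our groups $W$ and $W'$ are not conjugate in $G$. We end by showing that this requires four dimensions, even if the mirrors are not assumed to be orthogonal. We use the classification of finite reflection groups (see \cite[Chapter 2]{Humphreys}): in $\OO(3)$, such a group is of type $A_3$, $B_3$, or $H_3$, or it is the product of a reflection group of a plane and a reflection group of the orthogonal line.

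\begin{prop}\label{prop:low}
Let $n\leq3$ and let $\Gamma\subset\OO(n)$ be finite. If two subgroups $W,W'\subset\Gamma$ are generated by reflections and are almost conjugate in $\Gamma$, then they are conjugate in $\Gamma$.
\end{prop}

\begin{proof}
We may assume that $n=3$. Let $R$ be the normal subgroup generated by all reflections in $\Gamma$. The groups $W,W'\subset R$ have the same order, and they contain the same number of reflections from each conjugacy class of $\Gamma$. We distinguish three cases.

First suppose that $R$ is abelian, so that its mirrors are mutually orthogonal. A reflection subgroup of $R$ of order $2^r$ then has exactly one element whose fixed space has codimension $r$, and this element determines the subgroup. These elements of $W$ and $W'$ are conjugate, and hence so are the two groups.

Next suppose that $R$ is non-abelian and preserves a plane $E$. Then $E$ is the only invariant plane, so $\Gamma$ preserves it as well. If the reflection in $E$ belongs to $\Gamma$, it is central, and it lies in both or in neither of $W,W'$. All other mirrors are perpendicular to $E$, and $W$ and $W'$ have the same number $m$ of them. If $m=0$, then $W=W'$. Otherwise we may conjugate so that the two groups share one of these mirrors. The $m$ mirrors of a finite reflection group of the plane are equally spaced, so again $W=W'$.

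Finally suppose that $R$ is of type $A_3$, $B_3$, or $H_3$. Its normalizer in $\OO(3)$ is the reflection group of type $B_3$, $B_3$, or $H_3$, respectively, and contains $R$ with index at most two. It follows that $\Gamma=R$. The non-trivial reflection subgroups of these groups are, up to conjugacy, as follows.
\begin{itemize}[leftmargin=*]
\item For $A_3$ there is one class of each of the types $A_1$, $A_1^2$, $A_2$, $A_3$.
\item For $H_3$ there is one class of each of the types $A_1$, $A_1^2$, $A_2$, $A_1^3$, $I_2(5)$, $H_3$.
\item For $B_3$ there are twelve classes. Their numbers of mirrors of the two kinds $x_j=0$ and $x_j=\pm x_k$ are
\begin{equation*}
(1,0),\ (0,1),\ (2,0),\ (1,1),\ (0,2),\ (0,3),\ (2,2),\ (3,0),\ (1,2),\ (3,2),\ (0,6),\ (3,6).
\end{equation*}
\end{itemize}
In the first two lists the classes have different orders. In the third they differ in the number of reflections of at least one kind, and the two kinds are not conjugate. This completes the proof.
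\end{proof}

\end{document}
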